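# An ellipsoid method for geodesically convex optimization on symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criscitiello, Martínez-Rubio and Boumal (COLT 2023) asked whether a Lipschitz geodesically convex function can be minimized deterministically with poly(ζ, d) log(1/ε) subgradient queries and polynomial work per query. Here d is the dimension and ζ measures curvature. Previous methods of this kind required constant curvature. We answer the question affirmatively on every Riemannian symmetric space, including the positive definite matrices, the case its authors singled out. We also answer it on every manifold of bounded curvature when the dimension is fixed.

## 1. The problem and the results

Let $M$ be a complete Riemannian manifold of dimension $d\ge2$. Rescale it so that its sectional curvatures lie in $[-1,1]$. Let $D=\bar B(x_{\rm ref},r)$ be *convex*: any two of its points are joined by a unique minimizing geodesic of $M$, and this geodesic lies in $D$. Put $\zeta=r/\tanh r$.

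Let $f:D\to\mathbb R$ be geodesically convex and $G$-Lipschitz, with minimum $f^*=f(x^*)$. A query at $y\in D$ returns $f(y)$ and a subgradient $g$, meaning that
$$f(z)\ge f(y)+\langle g,\operatorname{Log}_yz\rangle\qquad(z\in D).$$

**Open question [CMB].** Is there a deterministic algorithm that finds $x$ with $f(x)-f^*\le\varepsilon Gr$ using $O(\mathrm{poly}(\zeta,d)\log(1/\varepsilon))$ queries and $\mathrm{poly}(\zeta,d)$ arithmetic operations per query?

### Previous results

- The subgradient method uses $O(\zeta/\varepsilon^2)$ queries [ZS]. This is optimal among dimension-independent bounds [W+, Cr].
- Rusciano's centerpoint method [Ru] has the required query complexity on Hadamard manifolds, but no efficient implementation is known.
- In constant curvature, [CMB] obtain $O(\zeta d^2\log^2(1/\varepsilon))$ queries with $O(d^2)$ operations each. The later preprint [Kl] treats hyperbolic space through the Klein model. Such charts make all geodesics straight, and by Beltrami's theorem they exist only in constant curvature.
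- Newton and interior-point methods [AZ+, HNW] reach high accuracy on positive definite matrices, but need objectives with additional structure.

### New results

We count real arithmetic operations, square roots, comparisons, and evaluations of $\operatorname{Exp}$, $\operatorname{Log}$ and parallel transport. On a symmetric space we also use the curvature tensor, which is a fixed array in a parallel frame. For positive definite matrices, each geometric operation takes a constant number of eigendecompositions and matrix products.

**Theorem A.** *Let $M$ be a simply connected symmetric space. A deterministic algorithm finds $x\in D$ with $f(x)-f^*\le\varepsilon Gr$ using*
$$\zeta\cdot\mathrm{poly}(d)\cdot\log(2/\varepsilon)$$
*queries and $\mathrm{poly}(d)$ operations per query, for every $\varepsilon\in(0,1)$. The polynomials are universal. The same holds for every complete locally symmetric $M$, by running the algorithm in its universal cover.*

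This covers real and complex positive definite matrices with the affine-invariant metric, Grassmannians, compact Lie groups with bi-invariant metrics, and their products. Up to logarithms, the factor $\zeta$ is necessary already in hyperbolic space [CB].

**Theorem B.** *For every $M$ as in the question, a deterministic algorithm reaches the same accuracy using $\zeta\cdot2^{\mathrm{poly}(d)}\cdot\log(2/\varepsilon)$ function values and $\mathrm{poly}(d)$ operations per query.*

I do not obtain polynomial dependence on $d$ for non-symmetric manifolds, so that part of the question remains open. The degree of the polynomial in Theorem A is large and not optimized. Bit complexity is not considered.

### The idea

Lin and Yao [LY] analyze manifold-valued data by linearizing it with $\operatorname{Log}$ at a moving base point. They compare the resulting covariance operators at different base points by parallel transport. Our treatment of sublevel sets is similar, with an ellipsoid in place of the covariance operator.

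Tangent-space ellipsoids were suggested in [CMB], where transferring them between points is identified as an obstacle. Sublevel sets can be arbitrarily thin, so small errors in the Riemannian norm do not suffice. We therefore measure errors in the norm defined by the sublevel set itself. The key fact is that convexity forces the curvature tensor to be polynomially bounded in that norm.

## 2. Sublevel sets in a tangent space

Write $|\cdot|$ for the Riemannian norm and $P_{x\to y}$ for parallel transport along the minimizing geodesic. Each algorithm fixes a radius $r_0\le\min(r,1/10)$. For $x\in D$ and $\ell\ge f(x)$, define
$$S(x,\ell)=\{\operatorname{Log}_xy:\ y\in D,\ f(y)\le\ell,\ \operatorname{dist}(x,y)\le r_0\}.$$
By Hessian comparison, squared distance is convex at these scales. Hence the points $y$ in this definition form a compact convex set. So $S=S(x,\ell)$ is compact, star-shaped about $0$, and closed under
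$$m(a,b)=\operatorname{Log}_x\operatorname{mid}(\operatorname{Exp}_xa,\operatorname{Exp}_xb),$$
where mid is the geodesic midpoint. Testing membership in $S$ takes at most one query.

Put $\lambda=r_0/(2r)$, $\Delta=\ell-f^*$ and $v^*=\lambda\operatorname{Log}_xx^*$. Convexity gives
$$v^*\in S,\qquad f(\operatorname{Exp}_xtv^*)\le\ell-t\lambda\Delta\quad(0\le t\le1).\tag{1}$$

Both algorithms start at $x=x_{\rm ref}$ with $\ell=f(x_{\rm ref})+Gr$. Then $\Delta\le2Gr$, and $S$ is the tangent ball of radius $r_0$.

## 3. Symmetric spaces in the norm of a sublevel set

### Reduction and notation

Suppose first that $M$ is locally symmetric, and let $\tilde x$ lift $x_{\rm ref}$ to the universal cover. The map $\iota=\operatorname{Exp}_{\tilde x}\circ\operatorname{Log}_{x_{\rm ref}}$ is a continuous section over $D$. By uniqueness of path lifting, its image is $\bar B(\tilde x,r)$. It lifts minimizing geodesics to minimizing geodesics, so it is an isometry onto a convex ball.

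We may therefore assume that $M$ is simply connected and symmetric. Its cut locus then equals its first conjugate locus [Cri], so its injectivity radius is at least $\pi$.

We use standard facts from [He, Ch. IV]. The Lie algebra of the isometry group splits as $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with $\mathfrak p=T_xM$, and $\mathfrak k$ acts faithfully on $\mathfrak p$. For $v\in\mathfrak p$:

- $\operatorname{ad}_v$ maps $\mathfrak k$ into $\mathfrak p$ and $\mathfrak p$ into $\mathfrak k$;
- $\operatorname{Exp}_xv=e^vx$, and the differential of $e^v$ at $x$ is parallel transport;
- $R(a,b)c=-[[a,b],c]$, so $\operatorname{ad}_v^2w=-R(w,v)v$ on $\mathfrak p$;
- in parallel frames, the inverse of $(d\operatorname{Exp}_x)_v$ is
$$L(v)=\frac{\operatorname{ad}_v}{\sinh\operatorname{ad}_v}\Big|_{\mathfrak p}.$$

For $|v|<1$, the operator $L(v)$ is self-adjoint and invertible, and $L(v)v=v$.

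Set $R_{b,c}\,a=R(a,b)c+R(a,c)b$. The Bianchi identity gives
$$R_{b,c}=\operatorname{ad}_b^2+\operatorname{ad}_c^2-\operatorname{ad}_{b+c}^2,\qquad 3R(a,b)c=R_{b,c}\,a-R_{a,c}\,b.\tag{2}$$
Also $2R_{b,c}=\operatorname{ad}_{b-c}^2-\operatorname{ad}_{b+c}^2$, so the curvature bound yields $|R(a,b)c|\le2|a||b||c|$.

The change of base point to $y=\operatorname{Exp}_xv$ is
$$u(v,w)=P_{y\to x}\operatorname{Log}_y\operatorname{Exp}_xw.$$
Equivalently, $\operatorname{Exp}_xu(v,w)=e^{-v}e^wx$. The geodesic symmetries satisfy $s_{\operatorname{Exp}_xw}s_x=e^{2w}$ and $s_xe^vs_x=e^{-v}$. It follows that
$$e^{2u(v,w)}=e^{-v}e^{2w}e^{-v},\qquad m(v,w)=u\big(-v,\tfrac12u(v,w)\big).\tag{3}$$

By (3) and the Baker–Campbell–Hausdorff theorem, the three maps
$$u(v,w),\qquad m(v,w),\qquad L(m(v,v'))w\tag{4}$$
are given near zero by universal Lie series. Each changes sign when all its letters do, so only odd degrees occur.

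Consider the Banach algebra of noncommutative power series in which a word of length $k$ has weight $C_0^{-k}$. For a large absolute constant $C_0\ge2$, the three series have norm at most $1$, because they are compositions of power series convergent near zero and have no constant term. The Dynkin–Specht–Wever lemma says that a homogeneous Lie polynomial of degree $k$ is unchanged if each word is replaced by $1/k$ times its nested bracket. Hence:

> The degree-$k$ part of each series in (4) is a combination of brackets $[a_1,[a_2,\dots,a_k]]$ of its letters, with absolute coefficients summing to at most $C_0^k$.

For Theorem A, fix
$$r_0=\min\big(r,\ 1/(6C_0\sqrt d)\big).$$
If $f(x)<\ell$, then $S$ has nonempty interior, and
$$N=N(x,\ell)=\operatorname{conv}(S\cup-S)$$
is the unit ball of a norm $\|\cdot\|$. We write $\|\cdot\|_*$ for the dual norm, and also use $\|\cdot\|$ for induced operator norms.

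**Proposition 1.** *There are $\Lambda=\mathrm{poly}(d)$ and $\Gamma=2^{\mathrm{poly}(d)}$, depending only on $d$, such that the following hold whenever $f(x)<\ell$.*

1. *$\|R(a,b)c\|\le O(d^6\log^6d)\,\|a\|\|b\|\|c\|$.*
2. *If $y\in D$, $f(y)<\ell$ and $\operatorname{dist}(x,y)\le r_0$, then $P_{y\to x}N(y,\ell)\subseteq\Gamma N(x,\ell)$.*
3. *Let $v_0,w\in S$, $\|v-v_0\|\le1/\Lambda$ and $0\le t\le1/\Lambda$. Then*
$$u(v,tw)=L(v)(tw-v+e)\qquad\text{with }\|e\|\le\Lambda t^2.\tag{5}$$

Part 1 is a quantitative version of the classical fact that totally geodesic submanifolds correspond to Lie triple systems. In part 3 it is essential that the error lies *inside* $L(v)$, since we have no polynomial bound on $\|L(v)^{-1}\|$.

### Two lemmas

The first is a rescaling argument in the spirit of Bochi's joint spectral radius inequality [Bo].

**Lemma 2.** *Let $|\cdot|$ be a Euclidean norm and $\|\cdot\|$ any norm on $\mathbb R^d$. Suppose linear maps $T_i$ satisfy $|T_i|\le\eta$ and $\|T_i\|\le a$, where $a\ge\eta>0$. Then*
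$$\|T_1\cdots T_j\|\le\sqrt d\,(\sqrt d\,a/\eta)^{d-1}(d\eta)^j.$$

*Proof.* By John's theorem there are orthonormal coordinates and $\sigma_1\ge\dots\ge\sigma_d>0$ such that $|z|_\sigma^2=\sum z_i^2/\sigma_i^2$ satisfies $\|z\|\le|z|_\sigma\le\sqrt d\|z\|$. Put $\nu=\sqrt d\,a/\eta$. The entries of each map $T$ obey
$$|T_{il}|\le\eta,\qquad |T_{il}|\,\sigma_l/\sigma_i\le\nu\eta.$$

Define $\tau_1=\sigma_1$ and $\tau_i/\tau_{i+1}=\max(1,\sigma_i/(\nu\sigma_{i+1}))$. Then $\sigma_i\le\tau_i\le\nu^{d-1}\sigma_i$. For all $i,l$, either $\tau_l/\tau_i\le1$ or $\tau_l/\tau_i\le\sigma_l/(\nu\sigma_i)$.

Thus $|T_{il}|\tau_l/\tau_i\le\eta$, and each map has norm at most $d\eta$ with respect to $|\cdot|_\tau$. Multiply these bounds and convert back to $\|\cdot\|$. ∎

Below, $C$ denotes an absolute constant that may change between occurrences.

**Lemma 3.** *Let $F(t)=\sum F_kt^k$ take values in a normed space. Suppose $\|F_k\|\le2A\,2^{-k}$ with $A\ge2$, and $\|F\|\le b$ on $[0,1]$ with $b\ge1$. Then on $[0,1]$,*
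$$\|F'\|\le Cb\log^2A,\qquad\|F''\|\le Cb\log^4A.$$

*Proof.* Truncate at a degree $n=O(\log A)$ for which the tail and its first two derivatives have norm at most $1$. Markov's inequality states that $\max_{[0,1]}|p'|\le2n^2\max_{[0,1]}|p|$ for real polynomials of degree at most $n$. Apply it once or twice to the truncation composed with each unit linear functional. ∎

### Proof of Proposition 1

**Step 1: a crude bound on the series.** Let $\kappa$ be the larger of $1$ and $\max_{a,b,c\in N}\|R(a,b)c\|$. For $a,b\in2N$, the map $\operatorname{ad}_a\operatorname{ad}_b$ on $\mathfrak p$ has $\|\cdot\|$-norm at most $4\kappa$. Its Riemannian norm is at most $8r_0^2\le\eta:=1/(4C_0^2d)$.

A bracket of degree $k=2j+1$ is a product of $j$ such maps applied to a letter. Apply Lemma 2, noting that $(d\eta)^j=(2C_0)^{-(k-1)}$. For letters in $2N$, the norms of the degree-$k$ terms of each series (4) sum to at most
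$$A\,2^{-k},\qquad\text{where }A=(Cd^2\kappa)^d.\tag{6}$$
The series therefore converge for letters in $2N$. They equal the maps (4) there, by analytic continuation along rays. Put $n=\log A$.

**Step 2: convexity improves the bound.** Let $v,v',w\in S$. For $t\in[0,1]$, the curve $F(t)=m(v,tw)$ stays in $S$, so $\|F\|\le1$. By (6), Lemma 3 applies to it.

To compute $F'(0)$, put $X=\operatorname{ad}_v$. The Jacobi field along $\operatorname{Exp}_x(tv)$ with endpoint values $w$ and $0$ equals $\frac{\sinh(X/2)}{\sinh X}w$ at the midpoint. Multiplying by $L(v/2)$ gives $F'(0)=\frac12L(v)w$. Since $S\cup-S$ has convex hull $N$, we obtain
$$\|L(v)\|\le Cn^2\qquad(v\in S).$$

Now take $F(t)=L(m(tv,tv'))w$. Since $m(tv,tv')\in S$, this curve is bounded by $Cn^2$ on $[0,1]$. By (6) and Lemma 3, $\|F''\|\le Cn^6$ there. Its expansion is
$$F(t)=w-\tfrac{t^2}{24}\operatorname{ad}_{v+v'}^2w+O(t^4).$$
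Evaluating $F''(0)$ gives the first bound below. Taylor's theorem with $v'=v$ gives the second:
$$\|\operatorname{ad}_{v+v'}^2|_{\mathfrak p}\|\le Cn^6,\qquad\|L(tv)-I\|\le Cn^6t^2\quad(0\le t\le1).\tag{7}$$

We may take $v'=0$ in (7). By (2), $\|R(a,b)c\|\le Cn^6$ for $a,b,c\in S$, and by trilinearity for $a,b,c\in N$. Thus
$$\kappa\le Cd^6\log^6(Cd^2\kappa),$$
which forces $\kappa=O(d^6\log^6d)$. This proves part 1. It also shows that $n=O(d\log d)$, so $A\le\Gamma$ for some $\Gamma=2^{O(d\log d)}$ depending only on $d$.

**Step 3: transport.** In part 2, $v=\operatorname{Log}_xy$ lies in $S$. If $\operatorname{Log}_yz\in S(y,\ell)$, then $w=\operatorname{Log}_xz$ lies in $2S$. By (6), $\|u(v,w)\|\le\Gamma$. Taking symmetric convex hulls proves part 2.

**Step 4: resolvents.** Extend the norm to $\mathfrak g$ by
$$\|Z+a\|=\|\operatorname{ad}_Z|_{\mathfrak p}\|+\|a\|\qquad(Z\in\mathfrak k,\ a\in\mathfrak p).$$
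Then $\|[U,V]\|\le2\kappa\|U\|\|V\|$. For integers $k\ge1$, put
$$\rho_k(U)=\big(I+\operatorname{ad}_U^2/(\pi k)^2\big)^{-1}.$$

Fix $v_0\in S$. On $\mathfrak p$, let $Y(t)=I-\rho_1(tv_0)$, and let $\gamma=\sup_{0<t\le1}\|Y(t)\|/t^2$, which is finite. The partial fraction expansion
$$\frac z{\sinh z}=1+2\sum_{k\ge1}(-1)^k\frac{z^2}{z^2+\pi^2k^2}$$
gives $L(tv_0)-I=2\sum_k(-1)^kY(t/k)$. Isolating the term $k=1$ and using (7),
$$\gamma\le Cn^6+(\pi^2/6-1)\gamma.$$
Hence $\gamma\le Cn^6$. So on $\mathfrak p$, the operators $\rho_k(v_0)=I-Y(1/k)$ are polynomially bounded, uniformly in $k$.

On $\mathfrak k$, use the identity
$$\rho_k(v_0)=I-(\pi k)^{-2}\operatorname{ad}_{v_0}\rho_k(v_0)\operatorname{ad}_{v_0},$$
whose middle factor acts on $\mathfrak p$. We conclude that there is $\mu=\mathrm{poly}(d)$, with $\mu\ge1$, such that on all of $\mathfrak g$,
$$\|[U,V]\|\le\mu\|U\|\|V\|,\qquad\|\rho_k(v_0)\|\le\mu\quad(v_0\in S,\ k\ge1).$$

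Let $\mathcal U=\{U\in\mathfrak g:\|U+v_0\|\le\mu^{-3}\}$. For $U,U'\in\mathcal U$ we have $\|\operatorname{ad}_U^2-\operatorname{ad}_{U'}^2\|\le4\mu^2\|U-U'\|$. A Neumann series and the resolvent identity give
$$\|\rho_k(U)\|\le2\mu,\qquad\|\rho_k(U)-\rho_k(U')\|\le\frac{16\mu^4}{(\pi k)^2}\|U-U'\|.$$

Put $q(U)=2\sum_k\rho_k(U)/(\pi k)^2$, so that $\|q\|\le\mu$ on $\mathcal U$. The partial fraction expansion of $z\coth z$ reads
$$h(U):=\operatorname{ad}_U\coth\operatorname{ad}_U=I+2\sum_k(I-\rho_k(U))=I+q(U)\operatorname{ad}_U^2.$$
Consequently, on $\mathcal U$, the map $\Psi(U)=h(U)-\operatorname{ad}_U$ is bounded by $7\mu^3$ and is $7\mu^4$-Lipschitz.

**Step 5: linearization.** Take $\Lambda=50\mu^9$, and let $v,w,t$ be as in part 3. Put $X=\operatorname{ad}_v$ and $U(t)=e^Xu(v,tw)$. By (3),
$$e^{2U(t)}=e^{2tw}e^{-2v},\qquad U(0)=-v.$$

The operator $\operatorname{ad}_{U(t)}$ is conjugate to $\operatorname{ad}_{u(v,tw)}$, so its eigenvalues have modulus at most $|u(v,tw)|<1$. The formula for the derivative of the group exponential gives
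$$\frac{e^{2\operatorname{ad}_U}-I}{2\operatorname{ad}_U}\,U'=w.$$
Since $2z/(e^{2z}-1)=z\coth z-z$, this says $U'=\Psi(U)w$.

Because $(1+7\mu^3)/\Lambda<\mu^{-3}$, the solution stays in $\mathcal U$ up to time $1/\Lambda$. The bounds on $\Psi$ then give
$$\|U(t)+v-t\Psi(-v)w\|\le25\mu^7t^2.\tag{8}$$

Define $e\in\mathfrak p$ by the equality in (5). On $\mathfrak p$ we have $e^XL(v)=h(v)+X=\Psi(-v)$. So the vector in (8) is $h(v)e+Xe$. Its two summands lie in $\mathfrak p$ and $\mathfrak k$ respectively, whence
$$\|h(v)e\|+\|Xe\|\le25\mu^7t^2.$$
Finally, $e=h(v)e-q(-v)X(Xe)$ and $\|q(-v)X\|\le2\mu^2$. Thus $\|e\|\le50\mu^9t^2$. ∎

## 4. Proof of Theorem A

Set
$$s=\frac1{4(d+1)\Lambda},\qquad\beta=\frac s{4(d+1)}=\Lambda s^2,\qquad\Theta=\frac{4d^{3/2}\Gamma^2}\beta,$$
and fix an integer $T=\mathrm{poly}(d)$ with $T>8d(d+1)\ln(\Theta/\beta)$. Let $\mathbb B$ be the Euclidean unit ball of $\mathbb R^d$.

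The algorithm works in stages. Each stage starts with $x\in D$, a level $\ell>f(x)$, and a linear map $B_0:\mathbb R^d\to T_xM$ satisfying
$$N\subseteq B_0\mathbb B\subseteq\Theta N.\tag{9}$$
Initially, $B_0$ is $r_0$ times an isometry. The norm $\|\cdot\|$ is used only in the analysis.

### A target that the cuts preserve

Let $p$ be the centroid of $\mathcal C=\operatorname{conv}S$. The Minkowski–Radon inclusion says that $-(\mathcal C-p)\subseteq d(\mathcal C-p)$. Since $N\subseteq\mathcal C-\mathcal C$, it gives $p+N/(d+1)\subseteq\mathcal C$. Define
$$Z=\tfrac s2(v^*+p)+\beta N\ \subseteq\ N.$$
Call $\xi\ne0$ a *valid cut at $v$* if $\langle\xi,z-v\rangle\le0$ for all $z\in Z$. A sufficient condition is
$$\big\langle\xi,\tfrac s2(v^*+w)-v\big\rangle\le\beta\|\xi\|_*\qquad\text{for all }w\in S.\tag{10}$$
Indeed, (10) extends to $w\in\mathcal C$. Maximizing over $w\in p+N/(d+1)$ gives
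$$\big\langle\xi,\tfrac s2(v^*+p)-v\big\rangle+2\beta\|\xi\|_*\le\beta\|\xi\|_*,$$
which is validity.

**Lemma 4.** *Let $v\in S$, $y=\operatorname{Exp}_xv$, and let $g\ne0$ be a subgradient at $y$. If $f(y)\ge\ell-s\lambda\Delta/2$, then $\xi=L(v)P_{y\to x}g$ is a valid cut at $v$.*

*Proof.* By (5), self-adjointness of $L(v)$, and the subgradient inequality,
$$\langle\xi,sw-v\rangle\le f(\operatorname{Exp}_xsw)-f(y)+\beta\|\xi\|_*\qquad(w\in S).$$
Average this inequality for $w$ and for $v^*$. By (1), the two function values average to at most $\ell-s\lambda\Delta/2\le f(y)$. This gives (10). ∎

**Lemma 5.** *Given $v\notin S$ with $\|v\|\le3^T\Theta$, a valid cut at $v$ can be computed with $\mathrm{poly}(d)$ queries and operations.*

*Proof.* Perform $\lceil\log_2(3^T\Theta\Lambda)\rceil$ bisection steps on the segment $[0,v]$. They produce $v_0\in S$ and $v_1=t_1v\notin S$, with $0<t_1\le1$ and $\|v_1-v_0\|\le1/\Lambda$.

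If $|v_1|>r_0$, return $\xi=v_1$. This is valid because $Z$ lies in the tangent ball of radius $r_0$.

Otherwise let $y=\operatorname{Exp}_xv_1$. We find $g\ne0$ with
$$\langle g,\operatorname{Log}_yz\rangle\le0\qquad(z\in\operatorname{Exp}_xS).\tag{11}$$

If $y\in D$, then $f(y)>\ell$, and a subgradient works.

If $y\notin D$, take $g=-\operatorname{Log}_yx_{\rm ref}$, using any minimizing geodesic. Let $y_0$ be the point of that geodesic at distance $r$ from $x_{\rm ref}$. It is a nearest point of $D$ to $y$, so $\operatorname{dist}(y_0,y)\le r_0$. Convexity of $D$ and first variation give $\langle\operatorname{Log}_{y_0}y,\operatorname{Log}_{y_0}z\rangle\le0$. Along the geodesic from $y_0$ to $y$, the convex function $\operatorname{dist}^2(\cdot,z)$ therefore has nonnegative derivative at $y_0$, and hence also at $y$. This is (11).

Return $\xi=L(v_1)P_{y\to x}g$. Taking $z=x$ in (11) gives $\langle\xi,v_1\rangle\ge0$, so $\langle\xi,v\rangle\ge\langle\xi,v_1\rangle$. Taking $z=\operatorname{Exp}_xsw$ and using (5) then gives
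$$\langle\xi,sw-v\rangle\le\beta\|\xi\|_*\qquad(w\in S).$$
Averaging for $w$ and $v^*$ proves (10). ∎

### The ellipsoid update

We use the standard shallow-cut update [GLS, Ch. 3]. Given $E=c+B\mathbb B$ and $\xi\ne0$, put $a=B^*\xi/|B^*\xi|$ and
$$c'=c-\frac{Ba}{2(d+1)},\qquad B'=B\left(\frac{2d+1}{2d+2}\,aa^{\top}+\sqrt{\frac{d^2-1/4}{d^2-1}}\,(I-aa^{\top})\right).$$
The ellipsoid $E'=c'+B'\mathbb B$ contains
$$\{z\in E:\langle\xi,z-c\rangle\le|B^*\xi|/(2d)\},$$
and $\operatorname{vol}E'\le e^{-1/(8(d+1))}\operatorname{vol}E$.

A valid cut at any point of $c+B\mathbb B/(2d)$ therefore preserves $Z\subseteq E$. Start from $E=B_0\mathbb B$. By (9) and $\operatorname{vol}Z=\beta^d\operatorname{vol}N$,
$$\text{$T$ consecutive cuts at such points cannot all be valid.}\tag{12}$$

Also $c'\in E$ and $B'\mathbb B\subseteq2B\mathbb B$. After $j$ updates we thus have $E\subseteq3^j\Theta N$, so Lemma 5 applies throughout.

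### One stage

**1. Round.** Start from $E=B_0\mathbb B$. Test the $2d$ points $c\pm Be_i/(2d)$. If one is outside $S$, cut there by Lemma 5, update $E$, and repeat.

By (12), all the test points lie in $S$ after fewer than $T$ updates. Taking half-differences gives $Be_i/(2d)\in N$, hence $B\mathbb B\subseteq2d^{3/2}N$. Since $Z\subseteq E$, we also have $\beta N\subseteq B\mathbb B$. So $\hat B=B/\beta$ satisfies
$$N\subseteq\hat B\mathbb B\subseteq(2d^{3/2}/\beta)N.\tag{13}$$

**2. Descend.** Restart from $E=B_0\mathbb B$ and make $T$ cuts, each at the current center $c$. If $c\notin S$, use Lemma 5. If $c\in S$, query $\operatorname{Exp}_xc$ and use the vector $\xi$ of Lemma 4. A zero subgradient ends the algorithm at a minimizer.

Let $y$ have the smallest function value among the points $\operatorname{Exp}_xc$ with $c\in S$. The first center is $0$, so $f(y)\le f(x)<\ell$. By (12) and Lemma 4,
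$$f(y)<\ell-s\lambda\Delta/2.\tag{14}$$

**3. Transport.** Start the next stage with
$$x'=y,\qquad\ell'=\frac{\ell+f(y)}2,\qquad B_0'=\Gamma P_{x\to y}\hat B.$$

We check the invariant. Clearly $f(y)<\ell'$. Taking midpoints with $y$ shows that
$$N(y,\ell')\subseteq N(y,\ell)\subseteq2N(y,\ell').$$
Proposition 1(2), used in both directions, and (13) now give
$$N(y,\ell')\subseteq\Gamma P_{x\to y}N\subseteq B_0'\mathbb B\subseteq\frac{2d^{3/2}\Gamma^2}\beta N(y,\ell)\subseteq\Theta N(y,\ell').$$
Thus (9) is preserved.

### Complexity

By (14), $\ell'-f^*\le(1-s\lambda/4)(\ell-f^*)$. After $\lceil4(s\lambda)^{-1}\ln(2/\varepsilon)\rceil$ stages, $f(x)-f^*\le\varepsilon Gr$. Here $1/s=\mathrm{poly}(d)$ and $1/\lambda=O(\zeta\sqrt d)$. Each stage uses $\mathrm{poly}(d)$ queries, operations and evaluations of $L$.

It remains to remove the evaluations of $L$. Replace $L(v)$ by
$$\hat L(v)=\Big(\sum_{j=0}^{J}\frac{\operatorname{ad}_v^{2j}}{(2j+1)!}\Big)^{-1},$$
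which is computed from the curvature tensor by arithmetic. It is self-adjoint and invertible, and it fixes $v$.

Let $W=L(v)^{-1}-\hat L(v)^{-1}$ be the omitted tail. Since $Wv=0$, the equality in (5) holds with $\hat L(v)$ and error $e-WL(v)(tw+e)$. For $v\in2N$,
$$\|L(v)\|\le\Gamma,\qquad\|W\|\le\sum_{j>J}\frac{(4\kappa)^j}{(2j+1)!},$$
where the first bound follows from (6). Double $\Lambda$ at the outset and take a sufficiently large $J=\mathrm{poly}(d)$. Then (5) holds with $\hat L$ at $t=s$, the only value the algorithm uses. This proves Theorem A. ∎

## 5. Proof of Theorem B

Now $M$ is arbitrary. We replace the ellipsoid by a frame of vectors in $S$ and search a lattice adapted to it. The determinant of the frame serves as a potential, as in Lenstra's rounding procedure [Le].

In this section $O(\cdot)$ hides factors $2^{\mathrm{poly}(d)}$ depending only on $d$. Put
$$\theta=\frac1{2\sqrt d},\qquad c=\frac{\theta}{d\,2^{d+1}},\qquad\Omega=4c^{-d},\qquad H=(73\Omega)^d.$$
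Let $\delta=r_0^2$, where $r_0=\min(r,2^{-\mathrm{poly}(d)})$ is small enough for the estimates below.

Minimizing geodesics in $D$ are unique, and short ones have no conjugate points. Hence $\operatorname{Log}$ is smooth on nearby pairs of points of $D$. Identify tangent spaces at points of $D$ within $4r_0$ of a base point by parallel transport. Geodesic triangles can be filled by geodesics inside $D$, so the standard Jacobi field and holonomy estimates [BK, §6] give
$$d_z\operatorname{Log}_yz=I+O(\delta),\quad\nabla_y\operatorname{Log}_yz=-I+O(\delta),\quad d_z\operatorname{mid}(y,z)=\tfrac12I+O(\delta).\tag{15}$$

**Lemma 6.** *Every $v\in\operatorname{conv}S$ is within $O(\delta)|v|$ of $S$.*

*Proof.* Let $a$ be a nearest point of $S$ to $v$. Since $0\in S$, we have $|a|\le2|v|$. For $w\in S$, the geodesic from $\operatorname{Exp}_xa$ to $\operatorname{Exp}_xw$, read through $\operatorname{Log}_x$, stays in $S$. By (15), its initial velocity is $A(w-a)+O(\delta|a|)$, where $A=I+O(\delta)$ does not depend on $w$. Minimality of $a$ gives
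$$\langle v-a,A(w-a)\rangle\le O(\delta)|a||v-a|.$$
This extends to $w\in\operatorname{conv}S$. Take $w=v$. ∎

For $\tau_1\ge\dots\ge\tau_d>0$, define a box and a lattice:
$$Q=\prod_j[-\tau_j,\tau_j],\qquad\mathcal L=\prod_j\frac{\tau_j}{8d}\mathbb Z.$$
Write $z_{<i}=0$ if the first $i-1$ coordinates of $z$ vanish.

**Lemma 7.** *Let $F:Q\to\mathbb R^d$ be such that $F(t)-t/2$ is $\frac14$-Lipschitz in $|\cdot|_\infty$.*

1. *The first $j$ coordinates of $F(t)$ can be changed by any prescribed amounts of size at most $\rho$, by moving only $t_1,\dots,t_j$, each by at most $4\rho$, provided all such moves stay in $Q$.*
2. *Suppose $|F(0)_j|\le\tau_i/(8d)$ for all $j<i$. Then some $t\in Q$ with $|t|_\infty\le\tau_i$ has $F(t)\in\mathcal L$ and $F(t)_{<i}=0$.*

*Proof.* Put $E(t)=F(t)-t/2$, and let $b\in\mathbb R^j$ be the prescribed change. The map
$$h\mapsto2b-2\big(E(t+h)-E(t)\big)_{1,\dots,j}$$
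is a contraction of $[-4\rho,4\rho]^j$ into itself. Its fixed point proves part 1.

For part 2, start at $t=0$ and first make coordinates $1,\dots,i-1$ zero. Then, for $j=i,\dots,d$, round coordinate $j$ to the lattice while keeping the earlier ones fixed. There are at most $d$ moves, and each changes $t_l$ by at most $\min(\tau_l,\tau_i)/(2d)$. ∎

### The state and its box

The state consists of $x$, a level $\ell\ge f(x)$, and vectors $w_1,\dots,w_d\in S(x,\ell)$ satisfying
$$V:=|\det(w_1,\dots,w_d)|\ge\theta\prod_j|w_j|>0.\tag{16}$$
Initially the $w_j$ are orthogonal and have length $r_0$.

At the start of a stage, sort the vectors by decreasing length and set $\tau_j=c|w_j|$. For $\alpha\in[0,1]^d$, let
$$\psi(\alpha)=m\big(\alpha_1w_1,\,m(\alpha_2w_2,\dots,m(\alpha_dw_d,0)\dots)\big)\in S(x,\ell).$$
By (15), $\partial_j\psi=2^{-j}w_j+O(\delta|w_j|)$.

Let $o_1,\dots,o_d$ be the Gram–Schmidt orthonormalization of the $w_j$. Define $\alpha(t)$ by
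$$\sum_j2^{-j}\big(\alpha_j(t)-\tfrac12\big)w_j=\sum_it_io_i.$$
This system is triangular, so Cramer's rule and (16) give
$$|\alpha_j(t)-\tfrac12|\le\frac{2^d}{\theta|w_j|}\sum_{i\ge j}|t_i|.$$
In particular, $\alpha(Q)\subseteq[0,1]^d$. Define
$$y=\operatorname{Exp}_x\psi(\alpha(0)),\qquad\Phi(t)=\operatorname{Log}_y\operatorname{Exp}_x\psi(\alpha(t)).$$
Then $\Phi(0)=0$, and $d\Phi$ is within $O(\delta)$ of a fixed isometry. Thus $|\Phi|\le2\sqrt d\,c\,r_0\le r_0$, and $\Phi(Q)\subseteq S(y,\ell)$.

From now on $S=S(y,\ell)$, and $m$ and $v^*$ are based at $y$. Put $b_j=\Phi(\tau_je_j)$. Use coordinates in the basis $b_j/\tau_j$, which is orthonormal up to $O(\delta)$. In these coordinates $\tau_je_j\in S$ and $d\Phi=I+O(\delta)$. For every $z\in S$, the map
$$F_z(t)=m(z,\Phi(t))$$
takes values in $S$, satisfies the hypothesis of Lemma 7, and has $F_z(0)=z/2$.

Call an index $i$ *long* if some $z\in\operatorname{conv}S$ has $z_{<i}=0$ and $|z|_\infty\ge8\Omega\tau_i$.

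**Lemma 8.** *Suppose no index greater than $i$ is long. If $z\in\operatorname{conv}S$, $z_{<i}=0$ and $|z_i|\le8\Omega\tau_i$, then $z\in H_iQ$, where $H_i=(73\Omega)^{d-i+1}$.*

*Proof.* We use downward induction on $i$. The case $i=d$ is immediate. For $i<d$, index $i+1$ is not long. By induction, every element of $\operatorname{conv}S$ whose first $i$ coordinates vanish lies in $H_{i+1}Q$.

If $z_i\le0$, apply this to $(z+\alpha\tau_ie_i)/(1+\alpha)$, with $\alpha=|z_i|/\tau_i\le8\Omega$. It gives
$$|z_l|\le(1+\alpha)H_{i+1}\tau_l\qquad(l>i).$$

Lemma 7(1), applied to $F_0$, supplies $a\in S$ with $a_{<i}=0$ and $a_i=-\tau_i/4$. The bound just proved gives $|a_l|\le\frac54H_{i+1}\tau_l$ for $l>i$.

If $z_i>0$, use $(z+\alpha a)/(1+\alpha)$, with $\alpha=4z_i/\tau_i\le32\Omega$. It gives $|z_l|\le(1+\frac94\alpha)H_{i+1}\tau_l\le H_i\tau_l$ for $l>i$. ∎

### The search

Test every point of $\mathcal L\cap HQ$ for membership in $S$. Call $p\in S\cap\mathcal L\cap HQ$ *expanding* if, for some $i$, it has $p_{<i}=0$ and $|p|_\infty\ge\Omega\tau_i$.

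**Lemma 9.** *Either an expanding point exists, or some $p\in S\cap\mathcal L\cap HQ$ has $f(\operatorname{Exp}_yp)\le\ell-\lambda\Delta/2$.*

*Proof.* Suppose a long index exists, and let $i$ be the largest. Scale its witness $z$ so that $|z|_\infty=8\Omega\tau_i$. For small $\delta$, Lemma 6 gives $z'\in S$ with $|z'-z|_\infty\le\tau_i/(8d)$.

Lemma 7(2), applied to $F_{z'}$, gives $p\in S\cap\mathcal L$ with $p_{<i}=0$ and $|p-z/2|_\infty\le\tau_i$. Thus $\Omega\tau_i\le|p|_\infty\le8\Omega\tau_i$. By Lemma 8, $p\in HQ$, so $p$ is expanding.

If no index is long, Lemma 8 with $i=1$ gives $S\subseteq HQ$. Lemma 7(2), with $i=1$, gives a lattice point $p=F_{v^*}(t)$. Convexity and (1) give the stated bound on its value. ∎

We update the state according to the outcome. Note first that
$$|\det(b_1,\dots,b_d)|\ge\tfrac12\prod_j\tau_j\ge\tfrac12c^dV.$$

**Expansion.** If $p$ is expanding, with index $i$, choose $j\ge i$ with $|p_j|=|p|_\infty$. Keep $\ell$, move to $y$, and use the vectors $b_1,\dots,b_d$ with $b_j$ replaced by $p$.

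The replacement multiplies their determinant by $|p_j|/\tau_j\ge\Omega$, so the new $V$ is at least twice the old one. The normalized determinant is at least $(1-O(\delta))/\sqrt d\ge\theta$. Hence (16) persists.

**Descent.** Otherwise, let $q=\operatorname{Exp}_yp$ have the smallest function value among the tested $p\in S$. Set
$$\ell'=\frac{\ell+f(q)}2,\qquad x'=\operatorname{mid}(q,y),\qquad w_j'=\operatorname{Log}_{x'}\operatorname{mid}(q,\operatorname{Exp}_yb_j).$$
By (15), $w_j'=b_j/2+O(\delta|b_j|)$. By convexity, $f(x')\le\ell'$ and $w_j'\in S(x',\ell')$. So (16) persists, and the new $V$ is at least $2^{-d-2}c^d$ times the old one. Lemma 9 gives
$$\ell'-f^*\le(1-\lambda/4)(\ell-f^*).$$

### Complexity

The target accuracy is reached after $k=\lceil4\lambda^{-1}\ln(2/\varepsilon)\rceil$ descents, and $1/\lambda\le2^{\mathrm{poly}(d)}\zeta$. Since $V$ never exceeds its initial value $r_0^d$, there are at most $k\log_2(2^{d+2}c^{-d})$ expansions before then.

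Each stage enumerates at most $(16dH+1)^d=2^{\mathrm{poly}(d)}$ points, with $\mathrm{poly}(d)$ operations per point. When a membership test needs no query, repeat the query at $y$, so that the work between queries stays polynomial. This proves Theorem B. ∎

## References

- **[AZ+]** Z. Allen-Zhu, A. Garg, Y. Li, R. Oliveira, A. Wigderson. Operator scaling via geodesically convex optimization, invariant theory and polynomial identity testing. STOC 2018.
- **[BK]** P. Buser, H. Karcher. *Gromov's Almost Flat Manifolds.* Astérisque 81, 1981.
- **[Bo]** J. Bochi. Inequalities for numerical invariants of sets of matrices. *Linear Algebra Appl.* 368, 2003.
- **[CB]** C. Criscitiello, N. Boumal. Curvature and complexity: better lower bounds for geodesically convex optimization. COLT 2023. arXiv:2306.02959.
- **[CMB]** C. Criscitiello, D. Martínez-Rubio, N. Boumal. Open problem: polynomial linearly-convergent method for geodesically convex optimization? COLT 2023. arXiv:2307.12743.
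- **[Cr]** C. Criscitiello. Tight lower bounds for Lipschitz geodesically convex optimization on hyperbolic space. arXiv:2610.26815.
- **[Cri]** R. Crittenden. Minimum and conjugate points in symmetric spaces. *Canad. J. Math.* 14, 1962.
- **[GLS]** M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
- **[He]** S. Helgason. *Differential Geometry, Lie Groups, and Symmetric Spaces.* Academic Press, 1978.
- **[HNW]** H. Hirai, H. Nieuwboer, M. Walter. Interior-point methods on manifolds: theory and applications. FOCS 2023. arXiv:2303.04771.
- **[Kl]** One-shot Klein cutting planes for Lipschitz geodesically convex optimization in hyperbolic space. Preprint, as cited in [W+].
- **[Le]** H. W. Lenstra, Jr. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.
- **[LY]** Z. Lin, F. Yao. Intrinsic Riemannian functional data analysis. *Ann. Statist.* 47, 2019. arXiv:1812.01831.
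- **[Ru]** A. Rusciano. A Riemannian corollary of Helly's theorem. arXiv:1804.10738.
- **[W+]** W. Wu, H. Zhang, C. Zhang, Y. Li, C. Zheng, C. Fang, H. Li, Z. Lin. Geodesically convex optimization in hyperbolic space: matching lower bounds. arXiv:2610.12184.
- **[ZS]** H. Zhang, S. Sra. First-order methods for geodesically convex optimization. COLT 2016.
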